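# Multi-Dimensional Screening without Symmetry: How Robust Is Pure Bundling?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller of $n$ goods knows the prior distribution of a buyer's values but not what he has learned about them. She ranks mechanisms by worst-case revenue. Deb and Roesler showed that pure bundling is optimal for her if the prior is exchangeable. We determine how well it performs for arbitrary priors. With one buyer, the largest ratio of the optimal guarantee to that of pure bundling is finite, although its Bayesian counterpart is infinite. It equals 3 for two goods and has exact order $2^n$ for $n$ goods. If values are independent, bundling within categories is optimal up to a universal constant. With $N\ge2$ buyers who have common values, pure bundling secures a fraction $(N-1)/N$ of the optimal guarantee for any number of goods, and this is tight. For every $N\ge1$, auctioning the grand bundle to one additional buyer guarantees as much as the optimal mechanism.

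## 1. Introduction

How much does a seller of several goods give up by offering only the grand bundle? If she knows the distribution of the buyer's private information, she may give up almost everything. With just two correlated goods, optimal revenue can exceed the revenue from bundling by an arbitrarily large factor (Hart and Nisan, 2019).

Deb and Roesler (2021) obtain the opposite answer for a seller who knows the distribution of the buyer's values but not what he has learned about them. If she maximizes her worst-case revenue and the prior is exchangeable, she gives up nothing. Exchangeability, however, requires all goods to have the same distribution, and they leave general priors open. In this paper we allow every bounded prior and determine how much of their conclusion survives.

Our first result concerns a single buyer. Let $\Gamma_n$ be the supremum, over priors on $n$ goods, of the optimal revenue guarantee divided by the guarantee of a random price for the grand bundle. We prove that

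$$\Gamma_2=3,\qquad 2^n-1\le\Gamma_n\le500\cdot2^n .$$

Informational robustness therefore removes the infinite gap of Hart and Nisan without any symmetry. The gap that remains is exponential in the number of goods, and it is due to correlation. When values are independent, the ratio has order $n$. In that case a seller who sorts the goods into categories and bundles each category loses only a constant factor.

Our second main result shows that competition removes the dependence on the number of goods. Suppose that $N\ge2$ buyers have a common value for each good and hold unknown, possibly different, information. For every prior and any number of goods, an auction of the grand bundle secures a fraction $(N-1)/N$ of the optimal guarantee. No larger fraction is possible. We also prove a theorem in the style of Bulow and Klemperer (1996): for every $N\ge1$, auctioning the grand bundle to $N+1$ buyers guarantees as much as the best mechanism for $N$ buyers.

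These results extend the robustness rationale for bundling to goods that are not alike. They also locate its limit. A seller with a single buyer may gain a great deal from complex screening. A seller who can attract a second buyer with the same values does at least as well by doing so, and then needs to know only the distribution of the value of the grand bundle.

The single-buyer result rests on convexity. A revenue guarantee is certified by a concave function lying below the buyer's payment, and the upper contour sets of this function are convex and nested. This lets us extract from any menu a sequence of upgrades, each of which is worth something to all higher types. An upgrade may take back goods that were sold earlier. We show that such trade-ins let each additional good double the value of the sequence, and that they cannot produce faster growth.

The result on competition rests on a single information structure. Take $N+1$ independent exponential signals whose sum ranks the value of the grand bundle, and discard one of them. The remaining signals make the virtual value of every good nonnegative, whatever the prior. The seller then gains nothing by withholding or separating goods.

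### Related Literature

Roesler and Szentes (2017) and Du (2018) solve the problem with one good and one buyer. The published version of Deb and Roesler (2024) shows that goods which can be permuted without changing the prior should be bundled. Che and Zhong (2025) weaken exchangeability to a condition they call stochastic comonotonicity, and derive categorical bundling from moment restrictions. Pernoud and Yang (2025) obtain nested bundling when the buyer chooses a linear signal in equilibrium. These papers identify environments in which a simple format is optimal. We know of no earlier tight bound on the guarantee of bundling over all priors.

Brooks and Du (2021) solve the common-value problem for one good. Proportional auctions, exponential signals and the quantity $S_N$ in Section 4 are theirs, and our Lemmas 4 and 5 adapt their arguments. What we add is the comparison with arbitrary multi-good mechanisms, and its tightness. Brooks and Du (2024) show that linear programs with one-dimensional messages approximate the optimal guarantee in multi-good auctions. Our sequences of upgrades are related to those messages.

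In the Bayesian model, infinite gaps are due to Briest, Chawla, Kleinberg and Weinberg (2015) and Hart and Nisan (2019). They express revenue through sequences of types and allocations, as we do. Ben-Moshe, Hart and Nisan (2022) obtain finite gaps by restricting the seller to monotonic mechanisms, whereas we restrict nothing. Our result for independent values is a robust counterpart of Babaioff, Immorlica, Lucier and Weinberg (2020), and it uses their idea of separating a core from a tail.

Eden et al. (2017) began the study of multi-good Bulow–Klemperer theorems. With independent private values, the number of extra buyers that separate sales require grows with the number of goods (Beyhaghi and Weinberg, 2019; Derakhshan et al., 2024). Huang (2026) shows that one extra buyer suffices for a grand-bundle auction when there is one original buyer and values are independent and regular. Our model is different. Our theorem allows any number of buyers and any correlation across goods, but our auction uses the prior of the bundle value.

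## 2. The Model

A seller has one unit of each of $n$ goods and no costs. Until Section 4 there is one risk-neutral buyer with quasilinear utility.

**Types.** The buyer's type $\theta\in\mathbb R^n_+$ has a prior $F$ with bounded support and nonzero mean. An allocation $q\in[0,1]^n$ is worth $q\cdot\theta$. For a vector $x$ we write $\bar x=x_1+\dots+x_n$, so $\bar\theta$ is the value of the grand bundle $\mathbf 1=(1,\dots,1)$. Fix a set $\Theta=\{\theta\in\mathbb R^n_+:\bar\theta\le H\}$ containing the support of $F$.

**Signals.** The buyer observes a signal and forms the estimate $s=\mathbb E[\theta\mid\text{signal}]$. Let $\mathcal G$ be the set of distributions of $s$ that signals can induce. By Strassen (1965), $G\in\mathcal G$ if and only if $\int\varphi\,dG\ge\int\varphi\,dF$ for every continuous concave $\varphi$ on $\Theta$. Thus $\mathcal G$ is convex and weakly compact.

**Mechanisms.** A mechanism is a *menu*: a compact convex set $\mathcal M\subset[0,1]^n\times\mathbb R_+$ of allocation–price pairs that contains $(0,0)$. Let $t_{\mathcal M}(s)$ be the lowest price among the options that maximize $q\cdot s-p$. This function is lower semicontinuous, and $0\le t_{\mathcal M}(s)\le\bar s$. A menu is *pure bundling* if all its allocations are multiples of $\mathbf 1$. Such a menu amounts to a random price for the grand bundle.

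**Guarantees.** The *guarantee* of $\mathcal M$ is $\min_{G\in\mathcal G}\int t_{\mathcal M}\,dG$. Let $\pi(F)$ be its supremum over all menus, and $B(F)$ its supremum over pure bundling menus.

We use two standard facts, both proved in the appendix. The first combines persuasion duality (see Dworczak and Kolotilin, 2024) with the minimax theorem. The second is the usual price-discount argument (see Rubinstein and Weinberg, 2018).

**Lemma 1.**

1. *The guarantee of $\mathcal M$ is the supremum of $\int\varphi\,dF$ over continuous concave functions $\varphi\le t_{\mathcal M}$ on $\Theta$.*
2. *$\pi(F)=\min_{G\in\mathcal G}\sup_{\mathcal M}\int t_{\mathcal M}\,dG$ and $B(F)=\min_{G\in\mathcal G}\sup_{p}\,p\,G(\bar s\ge p)$.*

**Lemma 2.** *If $\theta\sim F$ and $\theta'\sim F'$ satisfy $\mathbb E\|\theta-\theta'\|_1\le\eta$, then $\pi(F')\ge(1-\varepsilon)(\pi(F)-\eta/\varepsilon)$ for all $\varepsilon\in(0,1)$. The same holds for $B$.*

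### 2.1. Discussion of the model

Our lower bounds use priors with finite support. By Lemma 2, they continue to hold for one buyer if the prior must have a positive density on a cube, as in Deb and Roesler. The proof of that lemma also shows that the tie-breaking rule does not affect $\pi$ or $B$.

Additivity is mainly a notational convenience. Suppose the value of each bundle is a nonnegative linear function on a compact convex type space in $\mathbb R^n$. Suppose also that no allocation generates more value than giving everything to one buyer. With $\bar\theta$ read as the value of the grand bundle, the bound $500\cdot2^n$ in Theorem 1 and the two inequalities in Theorem 3 hold with the same proofs. In particular, Theorem 1's upper bound covers the complements and substitutes that Deb and Roesler allow.

## 3. Pure Bundling with One Buyer

In this section we bound $\Gamma_n:=\sup_F\pi(F)/B(F)$, and then turn to independent values. We begin with the object that determines $\Gamma_n$.

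**Ladders.** A *ladder* is a finite sequence of allocations $q_1,\dots,q_K\in[0,1]^n$ and of types $a_1,\dots,a_K\in\mathbb R^n_+$ with $\bar a_k=1$. Its *upgrades* $d_k=q_k-q_{k-1}$, where $q_0=0$, must satisfy

$$d_j\cdot a_k\ge0\quad\text{whenever } j\le k.$$

Its *yield* is $\sum_k d_k\cdot a_k$. Let $\Lambda_n$ be the supremum of the yields.

**Theorem 1.** *For every $n$, $\Gamma_n=\Lambda_n$ and*

$$2^n-1\le\Gamma_n\le500\cdot2^n .$$

*Moreover, $\Gamma_2=3$, and $\Gamma_n/2^n$ converges as $n\to\infty$.*

By Lemma 1(2), the theorem also applies to the reverse timing, in which the signal is fixed before the mechanism. For every prior there is a signal against which no mechanism earns more than $\Gamma_nB(F)$, and against every signal some bundle price earns at least $B(F)$.

**Example.** If no upgrade takes a good back, the yield is at most $n$. Trade-ins can do better. Take the allocations $(1,0),(0,1),(1,1)$ and the types $(1,0),(0,1),(\frac12,\frac12)$. The second upgrade swaps good 1 for good 2, which the third type does not mind. The seller can then sell good 1 a second time, and the yield is $5/2$.

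### 3.1. Proof of Theorem 1

The upper bound comes from the following lemma. Its proof is a form of Gaussian elimination. We choose pivots by maximal volume, as in Goreinov and Tyrtyshnikov (2001). We treat the thin directions of a set recursively, as Argue et al. (2019) do in chasing nested convex bodies.

**Lemma 3.** *Let $\mathcal F$ be a finite set of linear functionals on $\mathbb R^n$, and measure distances by the seminorm $\|x\|=\max_{f\in\mathcal F}|f(x)|$. Let $A_1\supseteq\dots\supseteq A_K$ be finite subsets of a $d$-dimensional affine subspace $E$, let $o\in A_K$, and let $D$ be the diameter of $A_1$. Let $g_1,\dots,g_K$ be affine functions such that $g_k\ge0$ on $A_k$ and the linear part of every sum $g_k+g_{k+1}+\dots+g_l$ belongs to $\mathcal F$. Then, for all $\varepsilon\in(0,1]$,*

$$\sum_k\max_{A_k}g_k\le2^d\Big(e^{\varepsilon}\sum_kg_k(o)+480\,\varepsilon^{-2}D\Big).$$

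*Proof.* We use induction on $d$. If $D=0$, each $g_k$ is constant on $A_1$ and the claim holds. This covers $d=0$. Otherwise, put $\delta=e^{-7}\varepsilon^2$. For $A\subset E$ finite and $r\ge1$, define

$$\Delta_r(A)=\max\Big\{\big|\det\big(f_i(v_j-v_0)\big)_{i,j=1}^r\big| : v_0,\dots,v_r\in A,\ f_1,\dots,f_r\in\mathcal F\Big\}.$$

This quantity increases with $A$. Also $\Delta_1(A)$ is the diameter of $A$, $\Delta_r(A)\le r!\,\Delta_1(A)^r$, and $\Delta_{d+1}(A)=0$.

*Blocks.* We cut $1,\dots,K$ into consecutive blocks. Suppose a block begins at $b$, and let $D_b$ be the diameter of $A_b$. If $D_b=0$, the block consists of all remaining indices, and it contributes exactly $\sum_{k\ge b}g_k(o)$ to the left side.

If $D_b>0$, the *rank* of the block is the least $r\ge1$ with

$$\Delta_{r+1}(A_b)\le\delta D_b\,\Delta_r(A_b).$$

By minimality, $\Delta_r(A_b)\ge\delta^{r-1}D_b^r>0$, so $r\le d$. The block ends at the last index $l$ for which $\Delta_r(A_l)\ge e^{-\varepsilon/2}\Delta_r(A_b)$.

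*The contribution of one block.* Choose $v_0,\dots,v_r\in A_l$ and $f_1,\dots,f_r\in\mathcal F$ that attain $\Delta_r(A_l)$. The matrix with columns $(1,f_1(v_j),\dots,f_r(v_j))$, $0\le j\le r$, has determinant $\pm\Delta_r(A_l)\ne0$. So for $a\in E$ there are unique numbers $\lambda_j(a)$, summing to one, such that the residual

$$z(a)=a-\sum_{j=0}^r\lambda_j(a)v_j$$

is annihilated by $f_1,\dots,f_r$. The residuals lie in a linear subspace of dimension $d-r$, and $z(v_0)=0$.

Let $a\in A_b$. Cramer's rule gives $|\lambda_j(a)|\le\Delta_r(A_b)/\Delta_r(A_l)\le e^{\varepsilon/2}$. Now border the matrix with a column for $a$ and a row for any $f\in\mathcal F$. The new determinant is $\pm f(z(a))\Delta_r(A_l)$, and its absolute value is at most $\Delta_{r+1}(A_b)$. Hence $\|z(a)\|\le e^{\varepsilon/2}\delta D_b$.

For $b\le k\le l$, let $\dot g_k$ be the linear part of $g_k$ and set

$$\tilde g_k(x)=e^{\varepsilon/2}\sum_{j=0}^rg_k(v_j)+\dot g_k(x).$$

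Each $v_j$ lies in $A_k$, so $g_k(v_j)\ge0$. Therefore, for $a\in A_k$,

$$0\le g_k(a)=\sum_j\lambda_j(a)g_k(v_j)+\dot g_k(z(a))\le\tilde g_k(z(a)).$$

Apply the induction hypothesis to the sets $z(A_k)$, the functions $\tilde g_k$, the point $0$ and the parameter $\varepsilon/2$. This gives

$$\sum_{k=b}^l\max_{A_k}g_k\le2^{d-r}\Big(e^{\varepsilon}\sum_{j=0}^r\sum_{k=b}^lg_k(v_j)+1920\,\varepsilon^{-2}\cdot2e^{\varepsilon/2}\delta D_b\Big).$$

Since $v_j$ and $o$ lie in $A_b$, we have $\sum_{k=b}^lg_k(v_j)\le\sum_{k=b}^lg_k(o)+D_b$. Using $r+1\le2^r$, $e^\varepsilon<3$ and $3840\,e^{-13/2}<6$, we obtain

$$\sum_{k=b}^l\max_{A_k}g_k\le2^de^{\varepsilon}\sum_{k=b}^lg_k(o)+2^{d-r}(3r+9)D_b.\tag{1}$$

*Counting the blocks.* Put $\kappa=\ln(1/\delta)$. Fix $r$ and $0<t\le D$, and consider the blocks of rank $r$ with $D_b\ge t$. Their values $\Delta_r(A_b)$ lie in $[\delta^{r-1}t^r,\ r!D^r]$, and each is less than $e^{-\varepsilon/2}$ times the previous one. So their number is at most

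$$1+\frac2\varepsilon\Big(\ln r!+(r-1)\kappa+r\ln\frac Dt\Big).$$

Integrating over $t\in(0,D)$ and using $\ln r!\le r(r-1)/2$ gives

$$\sum_{\text{blocks of rank }r}D_b\le\frac D\varepsilon\big(r^2+r+1+2(r-1)\kappa\big).$$

The series $\sum_{r\ge1}r^i2^{-r}$ equals $1,2,6,26$ for $i=0,1,2,3$. Hence the last terms of (1) add up to at most $2^dD(183+42\kappa)/\varepsilon$. Since $\varepsilon\kappa=7\varepsilon+2\varepsilon\ln(1/\varepsilon)\le7$, this is at most $477\cdot2^dD/\varepsilon^2$. ∎

Call a ladder *strict* if $d_j\cdot a_k>0$ for all $j\le k$. Replacing $q_k$ by $(1-\eta)q_k+\eta(k/K)\mathbf 1$ makes any ladder strict and loses at most a fraction $\eta$ of its yield.

*Proof of Theorem 1.* We proceed in four steps.

**Step 1:** $\Gamma_n\le\Lambda_n$.

Fix a prior, a menu $\mathcal M$, a continuous concave $\varphi\le t_{\mathcal M}$, and $h>0$. The sets $C_k=\{x\in\Theta:\varphi(x)\ge kh\}$ are compact, convex and nested. Let $C_1,\dots,C_K$ be the nonempty ones. Let $x_k$ minimize $\bar x$ on $C_k$, and put $r_k=\bar x_k$. Then $r_k\ge kh$, and $r_k$ is nondecreasing in $k$.

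Starting from $(q_0,p_0)=(0,0)$, we choose options $(q_k,p_k)\in\mathcal M$ such that

$$p_k\ge kh\qquad\text{and}\qquad(q_k-q_{k-1})\cdot x\ge p_k-p_{k-1}\ge0\quad\text{for all }x\in C_k.\tag{2}$$

If $p_{k-1}\ge kh$, we repeat the previous option. Otherwise, let $\mathcal M_k$ be the compact convex set of options priced at $kh$ or more. Every $x\in C_k$ has an optimal option in $\mathcal M_k$, because $t_{\mathcal M}(x)\ge kh$. Hence

$$\min_{x\in C_k}\ \max_{(q,p)\in\mathcal M_k}\big[(q-q_{k-1})\cdot x-(p-p_{k-1})\big]\ge0 .$$

By the minimax theorem, one option in $\mathcal M_k$ makes the bracket nonnegative on all of $C_k$. That option satisfies (2).

The sets $C_k$ are nested, so (2) shows that the $q_k$ and the types $a_k=x_k/r_k$ form a ladder. Therefore

$$\Lambda_n\ge\sum_k\frac{p_k-p_{k-1}}{r_k}\ge\sum_k\frac h{r_k}.$$

The second inequality follows from summation by parts, since $p_k\ge kh$ and $1/r_k$ is nonincreasing.

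By Lemma 1(2), some $G\in\mathcal G$ satisfies $G(\bar s\ge r)\le B(F)/r$ for all $r>0$. Then

$$\int\varphi\,dF\le\int\varphi\,dG\le h+h\sum_kG(C_k)\le h+B(F)\sum_k\frac h{r_k}\le h+\Lambda_nB(F).$$

Letting $h\to0$ and applying Lemma 1(1) gives $\pi(F)\le\Lambda_nB(F)$.

**Step 2:** $\Gamma_n\ge\Lambda_n$.

Take a strict ladder and put $\gamma_k=d_k\cdot a_k\in(0,1]$. Let $T\ge1$ be so large that $T\,d_j\cdot a_k\ge1$ for all $j\le k$. Define

$$L_0=0,\qquad L_k=L_{k-1}+T^k,\qquad I_k=[L_{k-1},L_k),\qquad z_k=e^{L_k}/T .$$

To construct the prior, draw a standard exponential variable $\xi$. If $\xi\in I_k$, let $\theta=T^kz_ka_k$ with probability $e^\xi/(T^kz_k)\le1$. In all other cases let $\theta=0$. The type $T^kz_ka_k$ then has probability $1/z_k$. A buyer who observes $\xi$ has $\bar s\le e^\xi$, so no bundle price earns more than 1 from him. Thus $B(F)\le1$.

To construct the menu, let $q(m)$ interpolate linearly between the points $q(L_k)=q_k$, and let

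$$p(m)=\frac2T\Big[K(e^m-1)-\sum_{i=1}^K(e^m-e^{L_i})^+\Big],\qquad0\le m\le L_K .$$

The price is increasing in $m$, and $p(0)=0$. Let $\mathcal M$ be the convex hull of the options $(q(m),p(m))$.

Write $c_j=2\sum_{i<j}z_i-2K/T$. On $I_j$ we have $p-p'=c_j$, where $p'$ is the right derivative. Also $p(L_K)=c_{K+1}$. If $m\in I_j$ is optimal for the estimate $s$, then $s\cdot d_j/T^j\le p'(m)$, and so $p(m)\ge s\cdot d_j/T^j+c_j$. Setting $d_{K+1}=0$, we conclude that

$$t_{\mathcal M}(s)\ge\varphi(s):=\min_{1\le j\le K+1}\big\{s\cdot d_j/T^j+c_j\big\}.$$

The function $\varphi$ is concave, and $\varphi(0)=-2K/T$. At $s=T^kz_ka_k$, the $j$th term of the minimum plus $2K/T$ is at least

- $z_kT\,d_j\cdot a_k\ge z_k$ if $j<k$;
- $z_k\gamma_k$ if $j=k$;
- $-z_k+2z_k=z_k$ if $j>k$.

Hence $\pi(F)\ge\int\varphi\,dF\ge\sum_k\gamma_k-2K/T$. Letting $T\to\infty$ completes the step.

**Step 3:** $\Lambda_{n+1}\ge2\Lambda_n+1$.

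Take a strict ladder for $n$ goods, and fix $\eta>0$. Splitting an upgrade into equal parts, each with the same type, preserves the yield. We split the upgrades in order, each finely enough relative to its predecessors. After relabelling, we may assume that

$$\gamma_k:=d_k\cdot a_k\le\eta\qquad\text{and}\qquad d_j\cdot a_k\ge\gamma_k\quad\text{for all }j\le k .$$

Now add a good. Begin with the upgrade $(0,1)$ and the type $(0,1)$. Then, for each $k$ in turn, append two upgrades:

$$(d_k,-1)\ \text{ with type }(a_k,0),\qquad\text{then}\qquad(0,1)\ \text{ with type }\frac{(a_k,\gamma_k)}{1+\gamma_k}.$$

The resulting allocations are $(0,1),(q_1,0),(q_1,1),(q_2,0),\dots$, all of which are feasible. Every type values $(0,1)$ nonnegatively. For $j\le k$, the upgrade $(d_j,-1)$ is worth $d_j\cdot a_k\ge0$ to $(a_k,0)$ and $d_j\cdot a_k-\gamma_k\ge0$ to $(a_k,\gamma_k)$. So this is a ladder. Its yield is at least $1+\big(1+\frac1{1+\eta}\big)\sum_k\gamma_k$. Let $\eta\to0$.

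Since $\Lambda_1=1$, it follows that $\Lambda_n\ge2^n-1$ and that $(\Lambda_n+1)/2^n$ is nondecreasing.

**Step 4:** $\Lambda_n\le500\cdot2^n$ and $\Lambda_2\le3$.

Given a ladder, apply Lemma 3 with

$$E=\{x:\bar x=1\},\quad A_k=\{a_k,\dots,a_K\},\quad o=a_K,\quad g_k(x)=d_k\cdot x,\quad\varepsilon=1,$$

and with $\mathcal F$ consisting of the functionals $x\mapsto(q_l-q_k)\cdot x$. Here $d=n-1$, $D\le2$ and $\sum_kg_k(o)=q_K\cdot a_K\le1$. The yield is therefore at most $2^{n-1}(e+960)<500\cdot2^n$. Together with Step 3, this also shows that $\Lambda_n/2^n$ converges.

For $n=2$, let $l_k$ and $u_k$ be the least and greatest first coordinates of the types in $A_k$. Write $q_k[x]=q_k\cdot(x,1-x)$, an affine function of $x$ with slope in $[-1,1]$. The function $q_k[x]-q_{k-1}[x]$ is nonnegative at $l_k$ and at $u_k$. So the sum of these two values is at least $d_k\cdot a_k$. Summing by parts, the yield is at most

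$$q_K[l_K]+q_K[u_K]+\sum_{k<K}\big(l_{k+1}-l_k+u_k-u_{k+1}\big)\le3 .\qquad∎$$

### 3.2. Independent values

A *categorical* mechanism partitions the goods and sells each cell as a bundle at its own random price. Let $V(F)$ be the supremum of the guarantees of such mechanisms.

Against the minimizing signal for $B$ in Lemma 1(2), no category earns more than $B(F)$. Hence

$$B(F)\le V(F)\le nB(F).\tag{3}$$

By Theorem 1, categorical mechanisms can thus be exponentially far from optimal when values are correlated. Under independence they cannot.

**Theorem 2.** *If $\theta_1,\dots,\theta_n$ are independent, then $V(F)\ge\pi(F)/81$. The supremum of $\pi(F)/B(F)$ over independent priors lies between $n$ and $81n$.*

The marginals need not be identical or regular. The proof, which is in the appendix, assigns to each good the range of log-uniform prices that best suits its upper tail. Goods with comparable ranges form a category.

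## 4. Pure Bundling with Competing Buyers

We now let $N\ge2$ buyers share the type $\theta$. This is the common-value model of Du (2018) and Brooks and Du (2021), with $n$ goods.

**Information.** An information structure is a vector of signals $(x_1,\dots,x_N)$ jointly distributed with $\theta$. Buyer $b$ observes $x_b$.

**Mechanisms.** A mechanism gives each buyer a finite set of messages. It maps message profiles to payments $t_b$ and allocations $q_b\in[0,1]^n$ with $\sum_bq_b\le\mathbf 1$. Each buyer has a message with which he pays nothing, whatever the others do. The mechanism is pure bundling if every $q_b$ is always a multiple of $\mathbf 1$.

**Guarantees.** The guarantee is the infimum of expected revenue over all information structures and all their Bayes–Nash equilibria. Let $\pi_N(F)$ and $B_N(F)$ be its suprema over all mechanisms and over pure bundling mechanisms. Put $\pi_1=\pi$.

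Let $U$ be a uniform random variable such that $\bar\theta$ is the $U$-quantile of its own distribution. Let $Y_j$ be the $U$-quantile of the gamma density $f_j(y)=y^{j-1}e^{-y}/(j-1)!$. Define

$$S_j=(j-1)\,\mathbb E\big[\bar\theta/Y_j\big],\qquad j\ge2 .$$

**Theorem 3.** *For every number of goods and every prior $F$, the following hold.*

1. *For all $N\ge1$, $\ \pi_N(F)\le S_{N+1}\le B_{N+1}(F)$.*
2. *For all $N\ge2$, $\ B_N(F)\ge\frac{N-1}N\,\pi_N(F)$. For each $N$, no larger constant is valid for all $n$ and $F$.*
3. *If $N\ge2$ and the seller must always allocate every good, her optimal guarantee is $S_N$, with or without the restriction to pure bundling.*

The bundling mechanisms behind all three parts always allocate the goods, and they depend on $F$ only through the distribution of $\bar\theta$. The upper bounds hold in a strong form. We exhibit an information structure under which they bind even a seller who knows that structure and selects the equilibrium. Part 3 is an exact version of the conclusion of Deb and Roesler that requires no symmetry.

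### 4.1. Proof of Theorem 3

The first lemma bounds revenue from above. It applies to every $N\ge1$; for $N=1$, an equilibrium is a best response to a menu. Under independent signals, finite mechanisms have equilibria (Milgrom and Weber, 1985), so the lemma bounds guarantees.

**Lemma 4.** *Suppose the signals are independent standard exponentials and $\mathbb E[\theta\mid x]=e^{\bar x}W(\bar x)$, where $\bar x=\sum_bx_b$. In any equilibrium of any mechanism, let $R$ be expected revenue and $Q(x)$ the expected total allocation given $x$. Then, for all $h>0$,*

$$(1-e^{-h})R\le\int_{\mathbb R^N_+}\big(W(\bar x)-W(\bar x+h)\big)\cdot Q(x)\,dx .$$

*Proof.* Let $q_b(x)$ be buyer $b$'s expected allocation and $R_b$ his expected payment. His equilibrium payoff is $\int W(\bar x)\cdot q_b(x)\,dx-R_b$.

He could instead act as if his signal were $x_b-h$ whenever $x_b\ge h$, and otherwise send his free message. After a change of variables, this deviation gives him at least $\int W(\bar x+h)\cdot q_b(x)\,dx-e^{-h}R_b$. Compare the two payoffs and sum over $b$. ∎

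The second lemma bounds revenue from below. For $\rho\ge0$, let $w_\rho(y)=N/\rho$ if $y<\rho$, and $w_\rho(y)=(N-1)/y$ otherwise.

**Lemma 5.** *Let $N\ge2$. Suppose a single good has a bounded common value $v\ge0$, and let $Y$ have density $f_N$ and be comonotone with $v$. For every $\rho\ge0$, there are finite auctions whose guarantees come arbitrarily close to, or exceed, $\mathbb E[v\,w_\rho(Y)]$. For $\rho=0$ they always allocate the good.*

*Proof.* Fix a large $\lambda$ and put $m_0=\lceil\lambda\rho\rceil$. Each buyer requests an integer number $m_b\ge0$ of tickets, and $m=\sum_bm_b$. Buyer $b$ wins with probability $m_b/\max(m,m_0)$, or $1/N$ if $m=m_0=0$. He pays $(m_b/m)P(m)$ if $m>0$ and nothing otherwise. We choose $P$ below, with $P(0)=0$.

Consider the effect on a buyer of requesting one more ticket, and sum this effect over the buyers. The winning probabilities rise in total by $N/m_0$ if $m<m_0$, and by $(N-1)/(m+1)$ otherwise. Let $w(m)$ be $\lambda$ times this amount; it is nonincreasing in $m$. The payments rise in total by $\frac{m+N}{m+1}P(m+1)-P(m)$. In equilibrium none of these deviations is profitable, so

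$$R=\mathbb E\,P(m)\ge\mathbb E\Big[v\,w(m)+(1+\lambda)P(m)-\lambda\frac{m+N}{m+1}P(m+1)\Big].\tag{4}$$

Let $\nu$ be the distribution of a sum of $N$ independent geometric variables on $\{0,1,\dots\}$, each with mean $\lambda$. It satisfies

$$\frac{\nu(m+1)}{\nu(m)}=\frac{\lambda}{1+\lambda}\cdot\frac{m+N}{m+1}.$$

Let $v_m$ be the quantile of $v$ at level $\nu(\{0,\dots,m\})$. Define a bounded sequence $c$ by

$$c(m+1)-c(m)=v_m\big(w(m)-w(m+1)\big),\qquad\sum_m\nu(m)c(m)=0,$$

and define $P$ by

$$(1+\lambda)\nu(m)P(m)=\sum_{j<m}\nu(j)\big(1/\lambda-c(j)\big).\tag{5}$$

With this choice, the bracket in (4) equals $v\,w(m)+c(m)-1/\lambda$.

The right side of (5) tends to $1/\lambda$, so $P(m)\to\infty$. Large requests are therefore strictly dominated by requesting zero. Cap requests at such a dominated level. The auction is then finite, and the cap is never chosen, so the deviations used in (4) remain available.

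Let $m^*\sim\nu$ have the same quantile as $v$ and $Y$. Raising $m$ by one changes $v\,w(m)+c(m)$ by $(v_m-v)(w(m)-w(m+1))$. This change is nonpositive for $m<m^*$ and nonnegative for $m\ge m^*$. Hence $m^*$ is a minimizer, and (4) gives

$$R\ge\mathbb E\big[v\,w(m^*)+c(m^*)\big]-1/\lambda=\mathbb E\big[v\,w(m^*)\big]-1/\lambda .$$

As $\lambda\to\infty$, we have $m^*/\lambda\to Y$ and $w(m^*)\to w_\rho(Y)$ almost surely. Fatou's lemma completes the proof. ∎

*Proof of Theorem 3.* Applying Lemma 5 to the grand bundle with $\rho=0$ gives $B_N\ge S_N$ for all $N\ge2$. Three steps remain.

**Step 1:** $\pi_N\le S_{N+1}$, and the inequality in part 2.

Put $Y=Y_{N+1}$. Given $\theta$ and $Y$, draw $x$ uniformly from $\{x\in\mathbb R^N_+:\bar x\le Y\}$. The unconditional density of $x$ is

$$\int_{\bar x}^\infty N!\,y^{-N}f_{N+1}(y)\,dy=e^{-\bar x},$$

so the signals are independent standard exponentials. Moreover,

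$$W(\bar x)=\mathbb E\big[\theta\,N!\,Y^{-N}\,1\{Y\ge\bar x\}\big].$$

Thus $W(\bar x)-W(\bar x+h)$ is a nonnegative combination of types. The bound in Lemma 4 is therefore largest when $Q\equiv\mathbf 1$, and

$$(1-e^{-h})R\le\mathbb E\Big[\bar\theta\Big(1-\Big(\frac{(Y-h)^+}{Y}\Big)^{N}\Big)\Big]\le hN\,\mathbb E[\bar\theta/Y]=hS_{N+1}.$$

Letting $h\to0$ proves part 1. Since $Y_{N+1}\ge Y_N$, for $N\ge2$ we also have

$$\pi_N\le S_{N+1}\le\frac N{N-1}S_N\le\frac N{N-1}B_N .$$

**Step 2:** Part 3.

Draw $x$ uniformly from $\{x\in\mathbb R^N_+:\bar x=Y_N\}$. The signals are again independent standard exponentials. A mechanism that always allocates every good has $Q\equiv\mathbf 1$, so Lemma 4 gives

$$(1-e^{-h})R\le\mathbb E\Big[\bar\theta\Big(1-\Big(\frac{(Y_N-h)^+}{Y_N}\Big)^{N-1}\Big)\Big]\le hS_N .$$

Hence $R\le S_N$. The grand-bundle auctions of Lemma 5 approach this bound.

**Step 3:** The constant in part 2 is tight.

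Fix $\eta>0$ and $T>N$. Let $\rho_k=T(1+\eta)^k$ for $0\le k\le n$, and let $v_k=1/f_N(\rho_k)$. Draw independent standard exponential signals. If $\bar x\in[\rho_{k-1},\rho_k)$, let $\theta=v_ke_k$ with probability $f_N(\rho_k)/f_N(\bar x)\le1$, where $e_k$ is the $k$th unit vector. In all other cases let $\theta=0$. Then $\mathbb E\,\theta_k=\eta\rho_{k-1}$.

The coordinates of $W(y)$ sum to $\overline W(y)=(N-1)!\,y^{1-N}$ on $[\rho_0,\rho_n)$, and to zero elsewhere. For a pure bundling mechanism and small $h$, Lemma 4 gives

$$(1-e^{-h})R\le\int_0^\infty\big(\overline W(y)-\overline W(y+h)\big)^+\frac{y^{N-1}}{(N-1)!}\,dy\le h+\int_{\rho_0}^{\rho_n}\frac{(N-1)h}{y}\,dy .$$

Hence $B_N(F)\le1+(N-1)\,n\ln(1+\eta)$.

Now sell each good $k$ by its own auction from Lemma 5, with $\rho=\rho_k$. Payoffs are additive, and a buyer can deviate in one auction at a time. So the bounds from that lemma add up. The bound for good $k$ is at least

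$$\frac N{\rho_k}\,\mathbb E\big[\theta_k1\{Y<\rho_k\}\big]\ge\frac N{\rho_k}\Big(\eta\rho_{k-1}-\frac{\Pr(Y\ge\rho_k)}{f_N(\rho_k)}\Big).$$

As $T\to\infty$, the last fraction tends to 1, so this bound tends to $N\eta/(1+\eta)$. Thus

$$\sup_F\frac{\pi_N(F)}{B_N(F)}\ge\frac{Nn\eta/(1+\eta)}{1+(N-1)\,n\ln(1+\eta)}.$$

Letting $n\to\infty$ and then $\eta\to0$ gives $N/(N-1)$. ∎

## 5. Concluding Remarks

We have measured the informational robustness of pure bundling when nothing is assumed about the symmetry of the prior. With one buyer it always secures a share of the optimal guarantee that depends only on the number of goods, and the worst-case share has order $2^{-n}$. With $N\ge2$ common-value buyers, the worst-case share over all numbers of goods is exactly $(N-1)/N$.

Several questions remain. We have not optimized the constants 500 and 81, and we do not know whether $\Gamma_n=2^n-1$ for $n\ge3$. The priors behind our lower bounds are extremely dispersed, so they mark the limits of distribution-free results and need not describe typical losses. Theorem 3 uses common values throughout. Finally, we have studied only the seller's guarantee, and have not characterized the buyer-optimal signal for general priors.

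## Appendix A. Proofs Omitted from the Text

*Proof of Lemma 1.* We use Sion's (1958) theorem. It allows a minimum over a compact convex set to be exchanged with a supremum over a convex set, provided the objective is convex and lower semicontinuous in the first variable and concave and upper semicontinuous in the second.

(1) The supremum of $\int\varphi\,dF-\int\varphi\,dG$ over continuous concave $\varphi$ is zero if $G\in\mathcal G$ and infinite otherwise. Hence the guarantee equals

$$\min_{G\in\Delta(\Theta)}\sup_\varphi\Big\{\int\varphi\,dF+\int(t_{\mathcal M}-\varphi)\,dG\Big\}=\sup_\varphi\Big\{\int\varphi\,dF+\min_\Theta(t_{\mathcal M}-\varphi)\Big\}.$$

Absorb the last minimum into $\varphi$.

(2) Minkowski averages of menus satisfy $t_{\lambda\mathcal M+(1-\lambda)\mathcal M'}=\lambda t_{\mathcal M}+(1-\lambda)t_{\mathcal M'}$. So the payment functions of all menus form a convex set, as do those of pure bundling menus. Apply Sion's theorem to each set. For pure bundling, the inner problem is the sale of one good, for which posted prices are optimal (Myerson, 1981). ∎

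*Proof of Lemma 2.* Given $\mathcal M$, multiply all prices by $1-\varepsilon$. Any signal about $\theta'$ is also a signal about $\theta$, and the resulting estimates satisfy $\mathbb E\|s-s'\|_1\le\eta$.

Let $(q,p)$ be any optimal option for $s$ in the old menu, and $(q',(1-\varepsilon)p')$ any optimal option for $s'$ in the new one. Adding the two optimality conditions gives

$$\varepsilon(p-p')\le(q-q')\cdot(s-s')\le\|s-s'\|_1 .$$

So the new payment is at least $(1-\varepsilon)(p-\|s-s'\|_1/\varepsilon)$. Take expectations, and note that discounting preserves pure bundling. ∎

*Proof of Theorem 2.* Write $\alpha=B(F)$ and $V=V(F)\ge\alpha$, and let $\xi$ be a standard exponential variable. By Lemma 1(2), some signal makes $\bar s$ first-order stochastically dominated by $\alpha e^\xi$. By Jensen's inequality,

$$\mathbb E\,h(\bar\theta)\le\mathbb E\,h(\alpha e^\xi)\quad\text{for every nondecreasing concave }h.\tag{6}$$

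**Step 1: Reduction to one nonzero value.** Let $\bar\theta'$ be an independent copy of $\bar\theta$. Applying (6) twice gives $\mathbb E\min(\bar\theta,\bar\theta')\le2\alpha$. For any set $J$ of goods, the sums of the values in $J$ and outside $J$ are independent, and each is at most $\bar\theta$. So their minimum has mean at most $2\alpha$.

Now choose $J$ uniformly at random. Sort the values as $\theta_{(1)}\ge\theta_{(2)}\ge\cdots$ and pair them consecutively. Each pair is split by $J$ with probability $1/2$, and then adds at least its smaller member to both sums. Given $\theta$, the expected minimum is therefore at least $\frac12\sum_l\theta_{(2l)}\ge\frac14(\bar\theta-\theta_{(1)})$. Hence $\mathbb E[\bar\theta-\theta_{(1)}]\le8\alpha$.

Let $X=(\theta_{(1)}-6\alpha)^+e_{i^*}$, where $i^*$ is the first good of highest value, and let $F_X$ be its distribution. By (6), $\mathbb E\min(\bar\theta,6\alpha)\le(1+\ln6)\alpha<3\alpha$. Therefore

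$$X\le\theta,\qquad\Pr(X\ne0)\le\tfrac12,\qquad\mathbb E\|\theta-X\|_1\le11V .$$

**Step 2: The categories.** Define

$$r_i=\max_{m\ge1}\frac{\mathbb E\min(X_i,Ve^m)}{m},$$

and let $m_i$ attain the maximum. For $j\ge1$, let category $J_j$ contain the goods with $2^{j-1}\le m_i<2^j$. Sell it at a price that is log-uniform on $[V,Ve^{2^j}]$. A buyer who values the category at $y$ pays at least $2^{-j}(\min(y,Ve^{2^j})-V)$ on average, which is concave in $y$.

By Jensen's inequality, and because at most one $X_i$ is nonzero, this mechanism guarantees at least

$$\sum_j2^{-j}\Big(\sum_{i\in J_j}\mathbb E\min(X_i,Ve^{2^j})-V\Big)\ge\frac12\sum_ir_i-V .$$

Its guarantee is at most $V$, so $\sum_ir_i\le4V$.

**Step 3: An upper bound on $\pi(F_X)$.** Choose weights $w_i\ge\Pr(X_i>0)+r_i/(8V)$ that sum to one, and put $\beta=32V$. For all $k>0$,

$$\mathbb E\min(X_i,k)\le w_i\,\mathbb E\min(\beta e^\xi,k).\tag{7}$$

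For $k\le\beta$, the right side is $w_ik$ and the inequality is immediate. For $k>\beta$, the left side is at most

$$r_i\ln(k/V)\le8Vw_i\big(\ln32+\ln(k/\beta)\big)\le w_i\beta\big(1+\ln(k/\beta)\big),$$

and the last expression equals the right side.

Take any menu and any continuous concave $\varphi\le t_{\mathcal M}$. For $y\ge0$, define

$$h_i(y)=\max\{\varphi(y'e_i):0\le y'\le\min(y,H)\}-\varphi(0).$$

This function is continuous, bounded, nondecreasing and concave, and $h_i(0)=0$. It is therefore a nonnegative mixture of the functions $\min(\cdot,k)$. Payments are nondecreasing along rays, so $\varphi(0)+h_i(y)\le t_{\mathcal M}(ye_i)$. By (7),

$$\mathbb E\,\varphi(X)\le\varphi(0)+\sum_i\mathbb E\,h_i(X_i)\le\sum_iw_i\,\mathbb E\,t_{\mathcal M}(\beta e^\xi e_i)\le\beta .$$

The last inequality holds because, along a ray, the menu is a one-good mechanism, and no posted price earns more than $\beta$ from the value $\beta e^\xi$.

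Lemma 1(1) now gives $\pi(F_X)\le32V$. Lemma 2 with $\varepsilon=1/3$ gives $\pi(F)\le48V+33V=81V$. By (3), $\pi(F)\le81nB(F)$.

**Step 4: The lower bound $n$.** The ladder with $q_k=e_1+\dots+e_k$ and $a_k=e_k$ has yield $n$. Make it strict and apply Step 2 of the proof of Theorem 1. This gives a random type $Z$ with bundling guarantee at most 1 and optimal guarantee arbitrarily close to, or above, $n$. It equals $(T^k/p_k)e_k$ with probability $p_k=Te^{-L_k}$, and is zero otherwise.

Put $\sigma_k=\sum_{j>k}p_j$. Let the $\theta_k$ be independent, with $\theta_k=T^k/p_k$ with probability $p_k/(1-\sigma_k)$ and $\theta_k=0$ otherwise. Keeping only the last nonzero coordinate of $\theta$ produces a copy of $Z$, and

$$\mathbb E\|\theta-Z\|_1=\sum_k\frac{T^k\sigma_k}{1-\sigma_k}\to0\quad\text{as }T\to\infty .$$

Lemma 2, applied in both directions, shows that $\pi/B$ comes arbitrarily close to, or exceeds, $n$ for these independent priors. ∎

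## References

Argue, C. J., S. Bubeck, M. B. Cohen, A. Gupta and Y. T. Lee (2019): "A Nearly-Linear Bound for Chasing Nested Convex Bodies," *SODA*.

Babaioff, M., N. Immorlica, B. Lucier and S. M. Weinberg (2020): "A Simple and Approximately Optimal Mechanism for an Additive Buyer," *Journal of the ACM*, 67.

Ben-Moshe, R., S. Hart and N. Nisan (2022): "Monotonic Mechanisms for Selling Multiple Goods," working paper.

Beyhaghi, H. and S. M. Weinberg (2019): "Optimal (and Benchmark-Optimal) Competition Complexity for Additive Buyers over Independent Items," *STOC*.

Briest, P., S. Chawla, R. Kleinberg and S. M. Weinberg (2015): "Pricing Lotteries," *Journal of Economic Theory*, 156.

Brooks, B. and S. Du (2021): "Optimal Auction Design with Common Values: An Informationally Robust Approach," *Econometrica*, 89, 1313–1360.

Brooks, B. and S. Du (2024): "On the Structure of Informationally Robust Optimal Mechanisms," *Econometrica*, 92, 1391–1438.

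Bulow, J. and P. Klemperer (1996): "Auctions versus Negotiations," *American Economic Review*, 86.

Che, Y.-K. and W. Zhong (2025): "Robustly Optimal Mechanisms for Selling Multiple Goods," *Review of Economic Studies*; arXiv:2105.02828.

Deb, R. and A.-K. Roesler (2021, 2024): "Multi-Dimensional Screening: Buyer-Optimal Learning and Informational Robustness," arXiv:2105.12304; revised version in *Review of Economic Studies*, 91.

Derakhshan, M., E. Ryu, S. M. Weinberg and E. Xue (2024): "Settling the Competition Complexity of Additive Buyers over Independent Items," arXiv:2403.03937.

Du, S. (2018): "Robust Mechanisms under Common Valuation," *Econometrica*, 86.

Dworczak, P. and A. Kolotilin (2024): "The Persuasion Duality," *Theoretical Economics*, 19.

Eden, A., M. Feldman, O. Friedler, I. Talgam-Cohen and S. M. Weinberg (2017): "The Competition Complexity of Auctions: A Bulow–Klemperer Result for Multi-Dimensional Bidders," *EC*.

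Goreinov, S. A. and E. E. Tyrtyshnikov (2001): "The Maximal-Volume Concept in Approximation by Low-Rank Matrices," *Contemporary Mathematics*, 280.

Hart, S. and N. Nisan (2019): "Selling Multiple Correlated Goods: Revenue Maximization and Menu-Size Complexity," *Journal of Economic Theory*, 183.

Huang, Y. (2026): "A Bulow–Klemperer Theorem for Bundling and Improved Approximation Bounds for Simple Auctions," arXiv:2610.24973.

Milgrom, P. and R. Weber (1985): "Distributional Strategies for Games with Incomplete Information," *Mathematics of Operations Research*, 10.

Myerson, R. (1981): "Optimal Auction Design," *Mathematics of Operations Research*, 6.

Pernoud, A. and F. Yang (2025): "Bundling against Learning," arXiv:2509.16396.

Roesler, A.-K. and B. Szentes (2017): "Buyer-Optimal Learning and Monopoly Pricing," *American Economic Review*, 107.

Rubinstein, A. and S. M. Weinberg (2018): "Simple Mechanisms for a Subadditive Buyer and Applications to Revenue Monotonicity," *ACM Transactions on Economics and Computation*, 6.

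Sion, M. (1958): "On General Minimax Theorems," *Pacific Journal of Mathematics*, 8.

Strassen, V. (1965): "The Existence of Probability Measures with Given Marginals," *Annals of Mathematical Statistics*, 36.
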